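\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fm}{\mathfrak{m}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title{Contractions and automorphisms of Koszul homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be the Koszul complex of a commutative noetherian local ring $R$. Iyengar, R\"uping, and Stephan proved that the automorphisms of the dg $R$-algebra $K$ act on $H(K)$ through an abelian group, and found conditions under which the action is trivial. A short proof of these results is given. It rests on a single identity: on $H(K)$, the contractions anticommute with multiplication by classes of degree one. The identity also yields a stronger criterion for the action to be trivial.
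\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the action of the automorphisms of a Koszul complex on its homology. Let $R$ be a commutative noetherian local ring with maximal ideal $\fm$ and residue field $k$. Let $K$ be the Koszul complex on a minimal set of generators of $\fm$. It is a differential graded (dg) $R$-algebra, and its homology $H=H(K)$ is a graded-commutative $k$-algebra. An automorphism of the ring $R$ lifts to $K$, but the lift is unique only up to an automorphism of the dg $R$-algebra $K$. So to let ring automorphisms act on $H$, one has to know how these latter automorphisms act; see \cite[Remark~2.3]{IRS}.

Iyengar, R\"uping, and Stephan took up this problem in \cite{IRS}. Their main results are the two theorems below, which carry the same numbers there.

\begin{theorem}\label{thm:identity}
Let $c$ be the largest integer with $H_c\ne0$. Every automorphism $\varphi$ of the dg $R$-algebra $K$ has the following properties.
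\begin{enumerate}
\item It induces the identity on $H_1$ and on $H_c$.
\item If $R$ is a complete intersection, it induces the identity on $H$.
\item If $R$ is Gorenstein and $\varphi$ induces the identity on $H_i$, then it does so on $H_{c-i}$.
\item If $H_1\cdot H_i=0$ for all $i\ge1$, it induces the identity on $H$.
\end{enumerate}
\end{theorem}

Write $A$ for the group formed by the maps $H(\varphi)$, as $\varphi$ ranges over the automorphisms of the dg $R$-algebra $K$.

\begin{theorem}\label{thm:abelian}
The group $A$ is abelian. If $k$ has characteristic $p>0$ and $A$ is nontrivial, then the exponent of $A$ is $p$.
\end{theorem}

We derive both theorems from two observations about the contractions $\partial_i=\partial/\partial e_i$, where $e_1,\dots,e_n$ are the exterior generators of $K$. First, by Gaussian elimination, $A$ is generated by the operators $1+h\partial_i$ with $h\in H_1$. Second, for all $a\in H$ one has
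\[
h\,\partial_i(a)=-\partial_i(ha)\,.
\]
The right-hand side vanishes for $a\in H_c$ simply because $H_{c+1}=0$. The same identity shows that the generators of $A$ commute. The two observations are proved in Section~\ref{sec:contractions}. Theorem~\ref{thm:identity} is deduced in Section~\ref{sec:products}, where it turns out that the hypothesis in (4) is needed only for $i\ge2$. Theorem~\ref{thm:abelian} is contained in Theorem~\ref{thm:group}.

The only earlier proof that we know of is the one in \cite{IRS}. It uses separate arguments for degree one, for the top degree, for trivial products, and for commutativity. The top degree is handled by a computation with socles, an extension of the problem to homology with coefficients in a module, and an induction on depth through long exact sequences \cite[Lemmas~3.10 and~3.12]{IRS}. Commutativity is obtained by constructing an explicit chain homotopy and then computing composites up to homotopy \cite[Proposition~6.1 and Lemma~6.2]{IRS}. The identity above replaces all these steps, and our proofs use no result from \cite{IRS}.

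Several ingredients are not new. Changing one generator at a time, and the formula for the effect of such a change, appear in the proof of \cite[Lemma~4.1]{IRS}, though contractions are not treated there as operators on $H$. The short passages from (1) to (2) and (3) are those of \cite[Corollary~3.4 and Lemma~4.11]{IRS}, and they invoke the same classical theorems of Tate and of Avramov and Golod. Contractions on Koszul complexes are standard; see, for instance, \cite[\S2]{CM}. The maps they induce in homology underlie the projection of syzygies in \cite[\S2]{Aprodu}. What is added here is the use of their Leibniz rule on $H$, together with their vanishing on $H_1$, to control automorphisms.

\section{Contractions}\label{sec:contractions}

From now on $x_1,\dots,x_n$ is a minimal set of generators of $\fm$, and $K$ is the exterior algebra over $R$ on elements $e_1,\dots,e_n$ of degree one, with differential given by $d(e_i)=x_i$. Automorphisms of $K$ are always those of the dg $R$-algebra. Since $x_iu=d(e_iu)$ for any cycle $u$, one has $\fm H=0$. The minimality of the generators says that
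\begin{equation}\label{eq:minimal}
\text{if $r_1e_1+\dots+r_ne_n$ is a cycle, then each $r_i$ is in $\fm$.}
\end{equation}

\begin{definition}
The \emph{contraction} $\partial_i$ is the $R$-linear derivation of $K$ of degree $-1$ with $\partial_i(e_i)=1$ and $\partial_i(e_j)=0$ for $j\ne i$. Thus, for homogeneous $u$ and $v$,
\[
\partial_i(uv)=\partial_i(u)v+(-1)^{|u|}u\,\partial_i(v)\,.
\]
The maps $\partial_i^2$ and $\partial_i\partial_j+\partial_j\partial_i$ are derivations that vanish on $e_1,\dots,e_n$, so they are zero. In particular $\partial_i$ anticommutes with $d=\sum_jx_j\partial_j$. It therefore induces a derivation of $H$, which we also denote $\partial_i$. For an element $h$ of $H$, or of $K$, we write $h\partial_i$ for the operator $a\mapsto h\cdot\partial_i(a)$.
\end{definition}

\begin{lemma}\label{lem:key}
For all $h\in H_1$, $a\in H$, and $1\le i\le n$, one has
\[
\partial_i(h)=0\qquad\text{and}\qquad h\,\partial_i(a)=-\partial_i(ha)\,.
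\]
\end{lemma}

\begin{proof}
If $h=[\sum_jr_je_j]$, then $\partial_i(h)$ is the class of $r_i$ in $H_0=R/\fm$, which is zero by \eqref{eq:minimal}. The second equality is now the Leibniz rule.
\end{proof}

Next we describe generators for the automorphism group of $K$.

\begin{lemma}\label{lem:factor}
For each cycle $z\in K_1$, the map $1+z\partial_i$ is an automorphism of $K$. Every automorphism $\varphi$ of $K$ can be written as
\[
\varphi=(1+z_1\partial_1)\cdots(1+z_n\partial_n)
\]
with cycles $z_1,\dots,z_n\in K_1$. Consequently, with $h_i=[z_i]$, one has
\begin{equation}\label{eq:product}
H(\varphi)=(1+h_1\partial_1)\cdots(1+h_n\partial_n)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau$ be the $R$-algebra endomorphism of $K$ that sends $e_i$ to $e_i+z$ and fixes the other $e_j$. It commutes with $d$ because $dz=0$. It is invertible because its determinant on $K_1$ is $1+\partial_i(z)$, a unit by \eqref{eq:minimal}. Any element of $K$ has the form $a=u+e_iv$, where $u$ and $v$ do not involve $e_i$. Then $v=\partial_i(a)$ and $\tau(a)=a+zv$. Hence $\tau=1+z\partial_i$.

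Suppose that an automorphism $\psi$ fixes $e_1,\dots,e_{i-1}$. The element $z_i=\psi(e_i)-e_i$ is a cycle, since $d\psi(e_i)=\psi(x_i)=x_i$. The automorphism $\tau_i=1+z_i\partial_i$ agrees with $\psi$ on $e_1,\dots,e_i$, so $\tau_i^{-1}\psi$ fixes these elements. Starting from $\psi=\varphi$ and repeating this step for $i=1,\dots,n$ gives $\tau_n^{-1}\cdots\tau_1^{-1}\varphi=1$.
\end{proof}

\section{Products and fixed classes}\label{sec:products}

In this section $\varphi$ is an automorphism of $K$. We identify classes that $H(\varphi)$ must fix, and deduce Theorem~\ref{thm:identity}.

\begin{proposition}\label{pro:fixed}
The map $H(\varphi)$ fixes a class $a\in H$ whenever $a\in H_1$ or $H_1\cdot a=0$.
\end{proposition}

\begin{proof}
In either case Lemma~\ref{lem:key} gives $h\,\partial_i(a)=0$ for all $h\in H_1$ and all $i$. So each factor in \eqref{eq:product} fixes $a$.
\end{proof}

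\begin{remark}\label{rem:classical}
The hypotheses on $R$ in Theorem~\ref{thm:identity}(2) and (3) enter through the following classical descriptions of the algebra $H$.
\begin{enumerate}
\item[(a)] If $R$ is a complete intersection, then $H$ is generated as a $k$-algebra by $H_1$. This is due to Tate \cite{Tate}; see also \cite[Theorem~2.3.11]{BH}.
\item[(b)] If $R$ is Gorenstein, then $H_c\cong k$, and the product $H_{c-i}\times H_i\to H_c$ is a perfect pairing for each $i$. This is due to Avramov and Golod \cite{AG}; see also \cite[Theorem~3.4.5]{BH}.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
The map $H(\varphi)$ is a homomorphism of $k$-algebras; in particular it fixes $H_0=k$. Proposition~\ref{pro:fixed} thus gives (4). It also gives (1), since $H_1\cdot H_c\subseteq H_{c+1}=0$. Part (2) follows from (1) and Remark~\ref{rem:classical}(a).

For (3), let $a\in H_{c-i}$. For each $b\in H_i$, the map $H(\varphi)$ fixes $b$ by hypothesis and fixes $ab$ by (1), so
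\[
\bigl(H(\varphi)(a)-a\bigr)\,b=H(\varphi)(ab)-ab=0\,.
\]
Hence $H(\varphi)(a)=a$, by Remark~\ref{rem:classical}(b).
\end{proof}

\begin{remark}\label{rem:stronger}
It is clear from \eqref{eq:product} that $H_m(\varphi)$ is the identity when $H_1\cdot H_{m-1}=0$; this is the criterion of \cite[Corollary~4.3]{IRS}. By Proposition~\ref{pro:fixed}, the condition $H_1\cdot H_m=0$ is sufficient as well. As $H_0$ and $H_1$ are always fixed, $H(\varphi)$ is the identity as soon as $H_1\cdot H_i=0$ for all $i\ge2$.
\end{remark}

The weaker hypothesis covers a ring to which the criteria of \cite{IRS} do not apply.

\begin{example}
For the ring
\[
R=\FF_2[x,y,z,w]/(x^2,\,y^2,\,z^2,\,w^3,\,yz-xw)\,,
\]
the triviality of $A$ is established in \cite[Example~4.8]{IRS} by testing automorphisms on a computer. It is also reported there that $H_1\cdot H_1\ne0$, whereas $H_1\cdot H_i=0$ for $i\ge2$. Given that computation of the products, Remark~\ref{rem:stronger} explains why $A$ is trivial.
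\end{example}

\section{The group of induced automorphisms}\label{sec:group}

We now turn to the group $A$, and apply Lemma~\ref{lem:key} to compose its generators.

\begin{theorem}\label{thm:group}
The map
\[
(H_1)^n\longrightarrow A\,,\qquad (h_1,\dots,h_n)\longmapsto(1+h_1\partial_1)\cdots(1+h_n\partial_n)\,,
\]
is a surjective homomorphism of groups. Hence $A$ is abelian, and if $k$ has characteristic $p>0$, then $g^p=1$ for every $g\in A$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:factor}, the map takes values in $A$ and is onto. For $h,h'\in H_1$, Lemma~\ref{lem:key} gives
\[
(h\partial_i)(h'\partial_j)=-hh'\,\partial_i\partial_j\,.
\]
Exchanging $(h,i)$ with $(h',j)$ changes the sign of both $hh'$ and $\partial_i\partial_j$, so the operators $h\partial_i$ and $h'\partial_j$ commute. When $i=j$ their product is zero, so
\[
(1+h\partial_i)(1+h'\partial_i)=1+(h+h')\partial_i\,.
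\]
Thus the map is a homomorphism. The last assertions hold because its source is a vector space over $k$.
\end{proof}

This completes the proofs of both theorems in the introduction.

\begin{remark}
The classes $h_i$ in \eqref{eq:product} can be read off from $\varphi$. Indeed, in the notation of the proof of Lemma~\ref{lem:factor}, one has $\varphi(e_i)-e_i=\tau_1\cdots\tau_{i-1}(z_i)$. Automorphisms act trivially on $H_1$, so $h_i=[\varphi(e_i)-e_i]$. In particular $H(\varphi)$ depends only on these classes, and the homomorphism in Theorem~\ref{thm:group} is the one in \cite[Theorem~6.3]{IRS}.
\end{remark}

We close with a ring for which $A$ is nontrivial. For $k=\QQ$ it is \cite[Example~6.5]{IRS}.

\begin{example}
Let $k$ be a field, let $R=k[x,y,w]/(x^2,xy,y^2,w^2)$, and form $K$ on $x,y,w$. For the classes $h=[we_3]$ and $a=[ye_1e_2]$ one has
\[
h\,\partial_1(a)=-[yw\,e_2e_3]\,.
\]
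This class is nonzero: the coefficient of $e_2e_3$ in any boundary lies in $xR$, and $yw$ does not. Therefore $\lambda\mapsto1+\lambda h\partial_1$ embeds the additive group of $k$ in $A$.
\end{example}

\end{document}
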